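\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\def\dbar{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cF}{\mathcal{F}}

\title[Pluriclosed torsion-critical metrics]{Pluriclosed torsion-critical metrics in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang and Zheng asked whether a pluriclosed critical point of the $L^2$-norm of the Chern torsion must be K\"ahler. We prove that this is the case in every dimension for Gauduchon metrics, in particular for locally homogeneous ones, and also whenever the torsion and its trace satisfy $|\eta| \leqslant |T|$. Both results follow from a curvature-free integral identity, valid for all pluriclosed metrics. In dimension $n \geqslant 4$ we leave open the case in which the variance of $|T|^2$ exceeds an explicit bound.
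\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n \geqslant 3$. Given a hermitian metric $\omega$ on $X$, let $T$ be the torsion of its Chern connection and let $\eta$ be the trace of $T$, the $(1,0)$-form determined by $\partial \omega^{n-1} = - \eta \wedge \omega^{n-1}$. The metric is called \emph{torsion-critical} if it is a critical point, among all hermitian metrics on $X$, of the scale-invariant functional
\begin{equation}\label{eq:F}
\cF(\omega) = V^{\frac{1-n}{n}} \int_X |T|^2 dv, \qquad dv = \frac{\omega^n}{n!}, \qquad V = \int_X dv .
\end{equation}
The zeros of $\cF$ are the K\"ahler metrics. Recall that $\omega$ is \emph{pluriclosed} if $\partial \dbar \omega = 0$, \emph{astheno-K\"ahler} if $\partial \dbar \omega^{n-2} = 0$, and \emph{Gauduchon} if $\partial \dbar \omega^{n-1} = 0$.

The variational study of the torsion goes back to Gauduchon \cite{Gau}, who considered the functional obtained by replacing $T$ with $\eta$ in \eqref{eq:F}, and proved that its critical points on a surface are balanced. Zhang and Zheng \cite{ZZ} extended this theorem to all dimensions and introduced torsion-critical metrics. They found non-K\"ahler examples, and raised the question of whether a pluriclosed torsion-critical metric is necessarily K\"ahler. Their results give a positive answer when the torsion is parallel for the Bismut connection. Recently, Zhang and Guo \cite{ZG} gave a positive answer for metrics which are also astheno-K\"ahler, and hence for $n=3$. Their method is to show that the two functionals then have proportional first variations. For a general pluriclosed metric with $n \geqslant 4$ the first variations differ by the form $i\partial\dbar\omega^{n-2}$, and the problem is left open in \cite{ZG}.

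In this paper we keep the term $i\partial\dbar\omega^{n-2}$ and show how to absorb it. In Theorem \ref{th:identity} we prove an integral identity for arbitrary pluriclosed metrics, which involves no curvature, and in which the left hand side of the Euler--Lagrange equation of $\cF$ appears explicitly. At a critical point it becomes an exact formula for the variance of $|T|^2$ (Theorem \ref{th:variance}). We deduce in Theorem \ref{th:main} that a pluriclosed torsion-critical metric is K\"ahler as soon as it is Gauduchon, or satisfies $|\eta| \leqslant |T|$. This contains the cases known before, and settles the question for locally homogeneous metrics in every dimension. To put the last inequality in context, every pluriclosed metric satisfies $|\eta|^2 = \frac12 |T|^2$ on average.

We stress that we do not answer the question of Zhang and Zheng in full. For $n \geqslant 4$, what we prove is that a counterexample must satisfy
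$$
V \int_X |T|^4 dv \ \geqslant \ \frac{n^2-1}{n^2-9} \Big( \int_X |T|^2 dv \Big)^2 ,
$$
and, by Proposition \ref{prop:torus}, that it cannot be an invariant metric on a holomorphic principal torus bundle.

\section{An integral identity for pluriclosed metrics}\label{sec:identity}

We start with some linear algebra. Let $e^1,\ldots,e^n$ be a local unitary coframe, so that $\omega = i \sum e^j \wedge \bar e^j$. We set $\omega_p = \omega^p/p!$, with $\omega_0 = 1$ and $\omega_{-1} = 0$. A real $(1,1)$-form $\gamma = i \sum \gamma_{jk} e^j \wedge \bar e^k$ is identified with the hermitian matrix $(\gamma_{jk})$, and $\la \gamma,\gamma' \ra = \tr (\gamma \gamma')$. Forms of type $(2,0)$ and $(2,1)$ are written as
$$
u = \frac12 \sum u_{jk} e^j \wedge e^k, \qquad \beta = \frac{i}{2} \sum \beta^l_{jk} e^j \wedge e^k \wedge \bar e^l,
$$
with coefficients skew in $j,k$. Their hermitian products are $\la u,u' \ra = \frac12 \sum u_{jk} \overline{u'_{jk}}$ and $\la \beta,\beta' \ra = \frac12 \sum \beta^l_{jk} \overline{\beta'^{\,l}_{jk}}$. The trace of $\beta$ is the $(1,0)$-form $t\beta$ with components $(t\beta)_j = \sum_k \beta^k_{kj}$. We have
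\begin{equation}\label{eq:wedge}
\begin{split}
\gamma \wedge \gamma' \wedge \omega_{n-2} & = (\tr \gamma \tr \gamma' - \la \gamma,\gamma' \ra) dv,\\
u \wedge \bar u \wedge \omega_{n-2} & = |u|^2 dv,\\
\beta \wedge \omega_{n-2} & = - t\beta \wedge \omega_{n-1}.
\end{split}
\end{equation}
Define a hermitian form $h$ on $(2,1)$-forms, antilinear in the second argument, by $h(\beta,\beta')dv = i \beta \wedge \bar \beta' \wedge \omega_{n-3}$. Then (cf. \cite[Lemma 2.1]{ZG})
\begin{equation}\label{eq:h}
h(\beta,\beta') = \la t\beta, t\beta' \ra - \la \beta,\beta' \ra .
\end{equation}
Indeed, write $\beta = \beta_0 + \zeta \wedge \omega$ with $\beta_0$ primitive. The Hodge--Riemann relations give $h(\beta,\beta) = - |\beta_0|^2 + (n-1)(n-2)|\zeta|^2$, while $t\beta = -(n-1)\zeta$ and $|\beta|^2 = |\beta_0|^2 + (n-1)|\zeta|^2$.

The components $T^l_{jk}$ of the Chern torsion are the coefficients of $\beta = \partial \omega$, and $\eta = t\partial\omega$. We abbreviate
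$$
x = |T|^2 = \sum |T^l_{jk}|^2 = 2|\partial \omega|^2, \qquad y = |\eta|^2 .
$$
Consider the following tensors, all of them quadratic in $T$:
\begin{align*}
K_{jk} & = \sum_{r,s} T^r_{js} \overline{T^r_{ks}} + \frac12 \sum_{r,s} T^k_{rs} \overline{T^j_{rs}}, & N_{jk} & = \eta_j \bar \eta_k,\\
P_{jk} & = \sum_r T^k_{jr} \bar \eta_r, & w_{jk} & = \sum_r T^r_{jk} \eta_r .
\end{align*}
Here $K$ and $N = i \eta \wedge \bar \eta$ are real $(1,1)$-forms and $w$ is a $(2,0)$-form. We write $P = \frac12(\Phi + i \Psi)$ with $\Phi$ and $\Psi$ hermitian, and define
\begin{equation}\label{eq:Q}
Q = K - \Phi - N + \Big(y - \frac{x}{2}\Big) \omega .
\end{equation}
Directly from the definitions and the skew-symmetry of $T$,
\begin{equation}\label{eq:traces}
\begin{gathered}
\tr K = \frac{3x}{2}, \qquad \tr \Phi = 2y, \qquad \la \Phi,N \ra = 0,\\
\la K,N \ra = |P|^2 + |w|^2 = \frac14 |\Phi|^2 + \frac14 |\Psi|^2 + |w|^2 .
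\end{gathered}
\end{equation}

\begin{lemma}\label{lemma:algebra}
For any real $(1,1)$-form $\gamma$ and any $(2,0)$-form $u$ we have
\begin{align}
h(\partial \omega, \eta \wedge \gamma) & = \la \gamma,N \ra - y \tr \gamma + \frac12 \la \gamma,\Phi \ra + \frac{i}{2} \la \gamma,\Psi \ra, \label{eq:A1}\\
h(\partial \omega, i \bar \eta \wedge u) & = - \la w,u \ra, \label{eq:A2}\\
i \gamma \wedge \partial \omega \wedge \dbar \omega \wedge \omega_{n-4} & = \la \gamma,Q \ra dv. \label{eq:A3}
\end{align}
\end{lemma}

\begin{proof}
The form $\beta = \eta \wedge \gamma$ has coefficients $\beta^l_{jk} = \eta_j \gamma_{kl} - \eta_k \gamma_{jl}$. Hence $(t\beta)_j = \sum_k \gamma_{jk}\eta_k - \eta_j \tr \gamma$ and $\la \partial \omega,\beta \ra = - \tr (P\gamma)$, and \eqref{eq:A1} follows from \eqref{eq:h}. The form $\beta = i \bar \eta \wedge u$ has coefficients $u_{jk} \bar \eta_l$. In this case $\la \eta, t\beta \ra = 0$, because $u$ is skew, and $\la \partial \omega,\beta \ra = \la w,u \ra$. This gives \eqref{eq:A2}.

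For the last formula, we fix the form $\beta = \partial \omega$ at a point and move the metric along $\omega + \epsilon \gamma$. Differentiating the inverse metric in each contraction, we find at $\epsilon = 0$
\begin{equation}\label{eq:vary}
\frac{d}{d\epsilon} |\beta|^2 = - \la \gamma,K \ra, \qquad \frac{d}{d\epsilon} |t\beta|^2 = - \la \gamma, N + \Phi \ra, \qquad \frac{d}{d\epsilon} dv = \tr \gamma \, dv .
\end{equation}
Thus \eqref{eq:A3} is the derivative of the identity $i \beta \wedge \bar \beta \wedge \omega_{n-3} = (|t\beta|^2 - |\beta|^2) dv$.
\end{proof}

From now on in this section we assume that $\omega$ is pluriclosed. We decompose $d\eta$ in terms of a $(2,0)$-form $u$ and two real $(1,1)$-forms $\sigma$ and $\tau$, by
$$
u = \partial \eta, \qquad \sigma = i(\partial \bar \eta - \dbar \eta), \qquad \tau = -(\partial \bar \eta + \dbar \eta),
$$
so that $i \partial \bar \eta = \frac12(\sigma - i \tau)$. Since $\partial \dbar \omega = 0$,
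\begin{equation}\label{eq:ddbar}
i \partial \dbar \omega_p = i \partial \omega \wedge \dbar \omega \wedge \omega_{p-2}, \qquad 1 \leqslant p \leqslant n-1 .
\end{equation}
For $p = n-1$, formula \eqref{eq:h} gives
\begin{equation}\label{eq:Gauduchon}
i \partial \dbar \omega_{n-1} = \Big(y - \frac{x}{2}\Big) dv .
\end{equation}
On the other hand, $i \partial \dbar \omega_{n-1} = - i \partial (\bar \eta \wedge \omega_{n-1}) = (N - i \partial \bar \eta) \wedge \omega_{n-1}$. Comparing the two expressions we recover the standard fact (cf. \cite{AI}) that
\begin{equation}\label{eq:trsigma}
\tr \sigma = x, \qquad \tr \tau = 0 .
\end{equation}
For $p = n-2$, equations \eqref{eq:ddbar} and \eqref{eq:A3} and Stokes' theorem imply that, for any real $(1,1)$-form $\gamma$,
\begin{equation}\label{eq:Stokes}
\int_X \la \gamma,Q \ra dv = \int_X \gamma \wedge i \partial \dbar \omega_{n-2} = - \int_X h(\partial \gamma, \partial \omega) dv .
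\end{equation}

\begin{lemma}\label{lemma:four}
If $\omega$ is pluriclosed, each of the following functions has zero integral over $X$:
\begin{align*}
J_1 & = x^2 - 2xy - |\sigma|^2 + 2 \la \sigma,N \ra + \la \sigma,\Phi \ra + 2|u|^2 - 2 \re \la w,u \ra,\\
J_2 & = |\tau|^2 + \la \tau,\Psi \ra - 2|u|^2 + 2 \re \la w,u \ra,\\
J_3 & = \la \sigma,K \ra - \la \sigma,\Phi \ra - \la \sigma,N \ra + xy - \frac{x^2}{2},\\
J_4 & = 4 \la K,N \ra - 2 \la \sigma,N \ra - \la \sigma,\Phi \ra + \la \tau,\Psi \ra - 4 \re \la w,u \ra .
\end{align*}
\end{lemma}

\begin{proof}
Let $\alpha$ be a real one-form, and let $\beta$ be the $(2,1)$-part of $\alpha \wedge d\alpha$. As $d\omega$ has type $(2,1) + (1,2)$, Stokes' theorem gives
\begin{equation}\label{eq:square}
\int_X d\alpha \wedge d\alpha \wedge \omega_{n-2} = \int_X \alpha \wedge d\alpha \wedge d\omega \wedge \omega_{n-3} = \int_X 2 \re \big( i\, h(\partial \omega,\beta) \big) dv .
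\end{equation}
Take first $\alpha = i(\bar \eta - \eta)$. Then $d\alpha = \sigma + i(\bar u - u)$ and $\beta = -i(\eta \wedge \sigma + i \bar \eta \wedge u)$. By \eqref{eq:wedge} and \eqref{eq:trsigma}, the integrand on the left of \eqref{eq:square} is $x^2 - |\sigma|^2 + 2|u|^2$. By Lemma \ref{lemma:algebra}, the integrand on the right is
$$
-2 \re h(\partial \omega, \eta \wedge \sigma + i \bar \eta \wedge u) = 2xy - 2 \la \sigma,N \ra - \la \sigma,\Phi \ra + 2 \re \la w,u \ra .
$$
This proves the statement for $J_1$. Take next $\alpha = \eta + \bar \eta$. Then $d\alpha = u + \bar u - \tau$ and $\beta = - \eta \wedge \tau - i (i \bar \eta \wedge u)$. The two integrands are now $2|u|^2 - |\tau|^2$ and $\la \tau,\Psi \ra + 2 \re \la w,u \ra$, which proves the statement for $J_2$.

We have $J_3 = \la \sigma,Q \ra$ by \eqref{eq:Q} and \eqref{eq:trsigma}. Since $\partial \dbar \sigma = 0$, the middle integral in \eqref{eq:Stokes} vanishes for $\gamma = \sigma$, and hence so does the integral of $J_3$.

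Finally, we apply \eqref{eq:Stokes} to $\gamma = N$. By \eqref{eq:traces},
$$
\la N,Q \ra = \la K,N \ra - \frac{xy}{2}.
$$
Furthermore $\partial N = i \bar \eta \wedge u - \frac12 \eta \wedge \sigma + \frac{i}{2} \eta \wedge \tau$, and Lemma \ref{lemma:algebra} gives
$$
\re h(\partial \omega, \partial N) = - \re \la w,u \ra - \frac12 \la \sigma,N \ra + \frac{xy}{2} - \frac14 \la \sigma,\Phi \ra + \frac14 \la \tau,\Psi \ra .
$$
The sum of the last two displays is $J_4/4$, and it has zero integral by \eqref{eq:Stokes}.
\end{proof}

The point of Lemma \ref{lemma:four} is that a suitable combination of the four functions completes the squares in $u$ and in $\tau$ at the same time.

\begin{theorem}\label{th:identity}
Let $\omega$ be a pluriclosed metric on a compact complex manifold $X$ of dimension $n \geqslant 3$. Then
\begin{equation}\label{eq:identity}
\int_X \Big( |\sigma + \Phi|^2 + |\tau + \Psi|^2 + 4|u - w|^2 + x(x-2y) \Big) dv = 4 \int_X \la \sigma, \sigma + \Phi - K \ra dv .
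\end{equation}
\end{theorem}

\begin{proof}
In the sum $3J_1 + J_2 + 4J_3 + J_4$ the terms in $\la \sigma,N \ra$ cancel. Substituting the value of $\la K,N \ra$ from \eqref{eq:traces}, the sum equals
$$
x^2 - 2xy - 3|\sigma|^2 + 4 \la \sigma,K \ra - 2 \la \sigma,\Phi \ra + |\Phi|^2 + |\tau + \Psi|^2 + 4|u-w|^2 .
$$
It remains to observe that
$$
- 3|\sigma|^2 + 4 \la \sigma,K \ra - 2 \la \sigma,\Phi \ra + |\Phi|^2 = |\sigma + \Phi|^2 - 4 \la \sigma, \sigma + \Phi - K \ra,
$$
and to apply Lemma \ref{lemma:four}.
\end{proof}

\begin{remark}\label{rem:CE}
As a check on the signs, consider the Calabi--Eckmann threefold $S^3 \times S^3$. It is a $T^2$-bundle over $\mathbb{CP}^1 \times \mathbb{CP}^1$, with connection forms $\theta_j$ satisfying $d\theta_j = \kappa_j$, the area forms of the two factors. The metric $\omega = \theta_1 \wedge \theta_2 + \kappa_1 + \kappa_2$ is pluriclosed, with $x = 2$, $y = 1$, $u = w = 0$, $K = \omega$ and
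$$
\sigma = \Phi = \kappa_1 + \kappa_2, \qquad \Psi = - \tau = \kappa_1 - \kappa_2 .
$$
Both sides of \eqref{eq:identity} are equal to $8V$.
\end{remark}

\section{Rigidity of torsion-critical metrics}\label{sec:critical}

We now apply Theorem \ref{th:identity} to the critical points of \eqref{eq:F}. Denote by $\mathbb{E}(f) = V^{-1} \int_X f \, dv$ the average of a function, and set
$$
b = \mathbb{E}(x), \qquad v = \mathbb{E}\big((x-b)^2\big).
$$
Thus $\omega$ is K\"ahler if and only if $b = 0$. The Euler--Lagrange equation of $\cF$ was computed in \cite{ZZ}. We give a direct derivation of the form that it takes at a pluriclosed metric.

\begin{lemma}\label{lemma:EL}
A pluriclosed metric $\omega$ is torsion-critical if and only if
\begin{equation}\label{eq:EL}
\sigma + \Phi - K = \mu \, \omega, \qquad \mu = \frac12 \Big( x - \frac{n-1}{n} b \Big).
\end{equation}
In this case
\begin{equation}\label{eq:ELtrace}
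\mu = \frac{4y - x}{2n}, \qquad (n+1)x - 4y = (n-1)b .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be a real $(1,1)$-form. By \eqref{eq:vary}, the derivative of $\int_X x \, dv$ in the direction $\gamma$ is
\begin{equation}\label{eq:firstvar}
\int_X \Big( 4 \re \la \partial \gamma, \partial \omega \ra - 2 \la \gamma,K \ra + x \tr \gamma \Big) dv .
\end{equation}
By \eqref{eq:h} and \eqref{eq:Stokes},
$$
\int_X \la \partial \gamma, \partial \omega \ra dv = \int_X \la t \partial \gamma, \eta \ra dv + \int_X \la \gamma,Q \ra dv .
$$
The last formula in \eqref{eq:wedge} gives $\la t \partial \gamma, \eta \ra dv = i \bar \eta \wedge \partial \gamma \wedge \omega_{n-2}$. Applying Stokes' theorem to $i \bar \eta \wedge \gamma \wedge \omega_{n-2}$, we obtain
$$
\int_X \la t \partial \gamma, \eta \ra dv = \int_X i \partial \bar \eta \wedge \gamma \wedge \omega_{n-2} + \int_X h(\partial \omega, \eta \wedge \gamma) dv .
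$$
Taking real parts and using \eqref{eq:wedge}, \eqref{eq:A1} and \eqref{eq:trsigma},
\begin{align*}
\re \int_X \la \partial \gamma, \partial \omega \ra dv & = \int_X \Big\la \gamma, \frac{x}{2}\omega - \frac{\sigma}{2} + N - y \omega + \frac{\Phi}{2} + Q \Big\ra dv\\
& = \int_X \Big\la \gamma, K - \frac{\sigma + \Phi}{2} \Big\ra dv .
\end{align*}
Therefore \eqref{eq:firstvar} equals $\int_X \la \gamma, 2K - 2\sigma - 2\Phi + x \omega \ra dv$. The derivative of $V$ is $\int_X \la \gamma,\omega \ra dv$, so the derivative of $\cF$ is
$$
V^{\frac{1-n}{n}} \int_X \Big\la \gamma, 2K - 2\sigma - 2\Phi + \Big(x - \frac{n-1}{n} b\Big) \omega \Big\ra dv .
$$
This proves \eqref{eq:EL}. By \eqref{eq:traces} and \eqref{eq:trsigma}, the trace of \eqref{eq:EL} is $2y - x/2 = n\mu$, which gives \eqref{eq:ELtrace}.
\end{proof}

Let $K^\circ$ denote the trace-free part of $K$.

\begin{theorem}\label{th:variance}
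Let $\omega$ be a pluriclosed torsion-critical metric on a compact connected complex manifold of dimension $n \geqslant 3$. Then
\begin{equation}\label{eq:variance}
(n^2 - 9) \, v = 8 b^2 + 4n \, \mathbb{E} \Big( |K^\circ|^2 + |\tau + \Psi|^2 + 4|u - w|^2 \Big).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:EL}, the form $\sigma + \Phi$ has trace-free part $K^\circ$, and its trace is $x + 2y$. Hence
$$
|\sigma + \Phi|^2 = |K^\circ|^2 + \frac{(x+2y)^2}{n}, \qquad 4 \la \sigma, \sigma + \Phi - K \ra = 4 \mu x = \frac{2x(4y-x)}{n}.
$$
Set $\delta = x - 2y$, and note that $(x+2y)^2 - 2x(4y-x) = 2x^2 + \delta^2$. Theorem \ref{th:identity} becomes
\begin{equation}\label{eq:step}
\mathbb{E} \Big( |K^\circ|^2 + |\tau + \Psi|^2 + 4|u-w|^2 \Big) + \mathbb{E} \Big( \frac{2x^2 + \delta^2}{n} + x \delta \Big) = 0 .
\end{equation}
The second equation in \eqref{eq:ELtrace} says that
\begin{equation}\label{eq:delta}
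\delta = - \frac{n-1}{2}(x - b).
\end{equation}
Consequently,
$$
\mathbb{E}(x^2) = b^2 + v, \qquad \mathbb{E}(\delta^2) = \frac{(n-1)^2}{4} v, \qquad \mathbb{E}(x\delta) = - \frac{n-1}{2} v .
$$
The second average in \eqref{eq:step} is therefore
$$
\frac{2b^2}{n} + \frac{8 + (n-1)^2 - 2n(n-1)}{4n} \, v = \frac{8b^2 - (n^2-9) v}{4n},
$$
and the statement follows.
\end{proof}

For $n = 3$ the left hand side of \eqref{eq:variance} vanishes, so $b = 0$ and we recover \cite[Corollary 1.2]{ZG}. Our main result deals with the remaining dimensions.

\begin{theorem}\label{th:main}
Let $\omega$ be a pluriclosed torsion-critical metric on a compact connected complex manifold of dimension $n \geqslant 4$. Then $\omega$ is K\"ahler, provided that one of the following conditions holds:
\begin{enumerate}[(i)]
\item $\omega$ is Gauduchon;
\item $|T|$ or $|\eta|$ is constant, as happens when the hermitian structure is locally homogeneous;
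\item $\mathbb{E}(|T|^4) < \frac{n^2-1}{n^2-9} \, \mathbb{E}(|T|^2)^2$;
\item $|\eta|^2 \leqslant \frac{3n+7}{2n+10} |T|^2$ at every point, as happens when $|\eta| \leqslant |T|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $\omega$ is not K\"ahler, so that $b > 0$. By Theorem \ref{th:variance},
\begin{equation}\label{eq:gap}
v \geqslant \frac{8b^2}{n^2-9} > 0 .
\end{equation}
We show that each of the four conditions contradicts \eqref{eq:gap}.

If (i) holds then $\delta = 0$ by \eqref{eq:Gauduchon}, and $v = 0$ by \eqref{eq:delta}. If (ii) holds then $x$ is constant, by \eqref{eq:ELtrace}, and again $v = 0$. Since $\mathbb{E}(|T|^4) = b^2 + v$, condition (iii) is precisely the negation of \eqref{eq:gap}.

Suppose that (iv) holds. Inserting the bounds $0 \leqslant y \leqslant \frac{3n+7}{2n+10} x$ in \eqref{eq:ELtrace}, we obtain
$$
\frac{n^2-9}{n+5} \, x \leqslant (n-1) b \leqslant (n+1) x .
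$$
That is, $x_- \leqslant x \leqslant x_+$, where
$$
x_- = b - \frac{2b}{n+1}, \qquad x_+ = b + \frac{4(n+1)b}{n^2-9}.
$$
The continuous function $(x_+ - x)(x - x_-)$ is non-negative. It does not vanish identically, because $X$ is connected and $x$ has average $b \in (x_-,x_+)$. Thus
$$
0 < \mathbb{E}\big( (x_+ - x)(x - x_-) \big) = (x_+ - b)(b - x_-) - v = \frac{8b^2}{n^2-9} - v,
$$
which contradicts \eqref{eq:gap}. Finally, $\frac{3n+7}{2n+10} > 1$ for $n \geqslant 4$.
\end{proof}

\begin{remark}\label{rem:astheno}
By \eqref{eq:A3} and \eqref{eq:ddbar}, a pluriclosed metric is astheno-K\"ahler if and only if $Q = 0$. By \eqref{eq:traces} we have $\tr Q = (n-3)(y - x/2)$, so for $n \geqslant 4$ it is Gauduchon if and only if $\tr Q = 0$. Thus part (i) of Theorem \ref{th:main} replaces the matrix equation assumed in \cite[Theorem 1.1]{ZG} by its trace. The new hypothesis is strictly weaker. The product of two standard Hopf surfaces is pluriclosed and Gauduchon, but $Q \neq 0$, since $K$ and $\Phi$ are block diagonal and $N$ is not. Part (ii) covers all metrics whose torsion is parallel for some hermitian connection.
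\end{remark}

Many of the known non-K\"ahler pluriclosed metrics are invariant metrics on holomorphic principal torus bundles, and these need not satisfy any of the conditions in Theorem \ref{th:main}. They can be excluded by changing the size of the fibres. The argument is a variant of the rescaling used for products in \cite[Section 3]{ZG}, and does not require the pluriclosed condition.

\begin{proposition}\label{prop:torus}
Let $\omega$ be a torsion-critical metric on $X$. Assume that there exists a nowhere vanishing holomorphic vector field $Z$ whose real and imaginary parts are Killing. Then $\omega$ is K\"ahler.
\end{proposition}

\begin{proof}
Write $\omega = \omega_H + i \rho \, \zeta \wedge \bar \zeta$, where $\rho$ is a positive function, $\zeta$ is the $(1,0)$-form with $\zeta(Z) = 1$ which vanishes on $Z^\perp$, and $\iota_Z \omega_H = 0$. Since $[Z,\bar Z] = 0$, the tensors $\rho$, $\zeta$ and $\omega_H$ are invariant under $Z$ and $\bar Z$. By Cartan's formula, $d\rho$, $d\zeta$ and $d\omega_H$ are annihilated by $\iota_Z$ and $\iota_{\bar Z}$.

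For $\lambda > 0$ consider the hermitian metric $\omega^{(\lambda)} = \omega_H + i \lambda \rho \, \zeta \wedge \bar \zeta$. Its volume form is $\lambda \, dv$, and
$$
d\omega^{(\lambda)} = d\omega_H + i \lambda \rho (d\zeta \wedge \bar \zeta - \zeta \wedge d\bar \zeta) + i \lambda \, d\rho \wedge \zeta \wedge \bar \zeta .
$$
The three terms have degrees $0$, $1$ and $2$ in $\zeta,\bar\zeta$, so they are mutually orthogonal. Their squared norms with respect to $\omega^{(\lambda)}$ are proportional to $1$, $\lambda$ and $1$, respectively. As $|T|^2 = |d\omega|^2$, it follows that
$$
\cF(\omega^{(\lambda)}) = \lambda^{1/n} (a_0 + a_1 \lambda)
$$
for constants $a_0,a_1 \geqslant 0$. The derivative at $\lambda = 1$ vanishes only if $a_0 = a_1 = 0$, that is, if $\cF(\omega) = 0$.
\end{proof}

To answer the question of Zhang and Zheng in full, it would be enough to prove that every non-K\"ahler pluriclosed torsion-critical metric satisfies $(n^2-9) v < 8b^2$. Equation \eqref{eq:ELtrace} bounds $|T|^2$ from below by $\frac{n-1}{n+1} b$, but we have not been able to obtain a bound from above. The natural attempt is to repeat the proof of Lemma \ref{lemma:four} with a weight depending on $|\eta|$. This brings in the symmetric part of the $(1,0)$-derivative of $\eta$, which does not appear in \eqref{eq:identity} and which we do not know how to control without an assumption on the curvature.

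\end{document}
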